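\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hele-Shaw flow with large drift]{Hele-Shaw Flow with Large Incompressible Drift:\\ Homogenization and a Sharp Regularity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hele-Shaw flow transported by a divergence-free drift of arbitrary size. We prove that its scaling limits are determined by the limiting law of a single streamline, with no uniform bound on the drift or on its derivatives. As a consequence, the flow homogenizes in every bounded stationary ergodic incompressible drift, in all dimensions. The limit is a free boundary problem with memory, which is a classical Hele-Shaw problem exactly when almost all streamlines have the same asymptotic velocity. We also determine the large time behavior of the one-phase Muskat problem with a periodic shear, for all Lipschitz data and in all dimensions. Its free boundary becomes uniformly $C^1$ if and only if the injection rate exceeds an explicit threshold, and in that case it becomes uniformly $C^{1,\alpha}$ and converges exponentially to a traveling front.
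\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $T>0$. Let $K\subset\R^d$ be the closure of a bounded Lipschitz domain, let $D:=\R^d\setminus K$, and let $\Omega_0\supset K$ be a bounded Borel set. We consider a fluid which initially occupies $\Omega_0$, is injected from $K$, and is transported by a vector field $b(x,t)$. Its pressure $u\geq 0$ solves
\begin{equation}\label{HS}
\left\{\begin{aligned}
\Delta u&=0&&\text{ in }\{u>0\}\setminus K,\\
u_t&=|\nabla u|^2+b\cdot\nabla u&&\text{ on }\partial\{u>0\},\\
u&=1&&\text{ on }K.
\end{aligned}\right.
\end{equation}
By a \emph{drift} we mean a bounded measurable field $b$ which is divergence free and locally Lipschitz in $x$, uniformly on bounded time intervals. By a \emph{pressure} we mean a Borel function $u:\R^d\times(0,T)\to[0,1]$ in $L^1\cap L^2(0,T;H^1(\R^d))$ with $u=1$ on $K$. A \emph{weak solution} of \eqref{HS} is a pressure $u$, together with a density $0\leq\rho\leq1$, such that in the sense of distributions
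\begin{equation}\label{weak}
\partial_t\rho-b\cdot\nabla\rho=\Delta u\ \text{ in }D\times(0,T),\qquad u(1-\rho)=0,\qquad\rho(\cdot,0)=\one_{\Omega_0}.
\end{equation}

Kim and Zhang \cite{KZ} and Zhang \cite{Z} developed a local regularity theory for Hele-Shaw flow with drift. It applies at small scales, where a Lipschitz drift is nearly constant. For large times, \cite{Z} treats a fast and fairly flat front in a nearly constant planar shear. The present paper asks what happens at large scales and large times when the drift is not a perturbation.

In this regime the free boundary need not stay close to any hypersurface. Streamlines that are faster than the front pull thin fingers of fluid out of it, and these fingers can later be reabsorbed elsewhere. The weak limit of $\rho b$ is then not determined by the weak limits of $\rho$ and $b$. We show that the information needed to pass to the limit is the law of one streamline started from a uniformly distributed point.

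To state this, let $\cP:=C([0,T];\R^d)$, and let $\cP_R$ be the set of paths $\gamma\in\cP$ that meet the ball $B_R$. The following notion goes back to Brenier \cite{Bre}.

\begin{definition}\label{D.flow}
A \emph{generalized flow} is a Borel measure $\eta$ on $\cP$, finite on each $\cP_R$, whose image under $\gamma\mapsto\gamma_t$ is Lebesgue measure for every $t$. We write $\eta_k\to\eta$ if $\int H\,d\eta_k\to\int H\,d\eta$ for all bounded continuous $H$ that vanish outside some $\cP_R$.

We call $\eta$ a \emph{Lipschitz mixture} if it is the image of $dx\otimes\mathbb P$ under a measurable map $\Psi:\R^d\times\mathcal W\to\cP$, where $(\mathcal W,\mathbb P)$ is a probability space and, for each $w$, the maps $x\mapsto\Psi_t(x,w)$ are homeomorphisms of $\R^d$ which are bi-Lipschitz on each ball, uniformly in $t$. The constants may depend on $w$ in any way.
\end{definition}

A drift $b$ defines a Lipschitz mixture $\eta_b$ through its streamlines,
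\[
\partial_tX(t;x)=-b(X(t;x),t),\qquad X(0;x)=x.
\]
The example that arises in scaling limits is $\Psi_t(x,w)=x+W_t(w)$, where $W$ is any continuous process with $W_0=0$ and $\mathbb E\max_t|W_t|^d<\infty$. It need not be Markov or have a velocity.

In \eqref{HS}, a dry particle follows its streamline until it enters $\{u>0\}$, and $\Delta u$ is the rate at which particles get wet. This description makes sense for a generalized flow. For a pressure $u$, put
\[
\tau_u(\gamma):=\sup\Big\{t\in[0,T]\,:\,\int_0^tu(\gamma_r,r)\,dr=0\Big\}.
\]

\begin{definition}\label{D.sol}
A pressure $u$ is a \emph{solution for $(\eta,\Omega_0)$} if
\begin{equation}\label{lag}
\iint u\,\Delta\phi\,dx\,dt=\int_{\{\gamma_0\notin\Omega_0\}}\phi(\gamma_{\tau_u},\tau_u)\,d\eta\qquad\text{for all }\phi\in C_c^\infty(D\times[0,T)).
\end{equation}
Its density $\rho$ is defined by letting $(1-\rho(x,t))\,dx$ be the image under $\gamma\mapsto\gamma_t$ of the restriction of $\eta$ to $\{\gamma_0\notin\Omega_0,\ \tau_u>t\}$.
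\end{definition}

Our main result is the following.

\begin{theorem}{\rm[Stability under convergence of streamlines]}\label{T.main}
Let $\eta$ be a Lipschitz mixture.
\begin{enumerate}[\rm(i)]
\item There is a unique solution $u$ for $(\eta,\Omega_0)$, and it is non-decreasing in $\Omega_0$. If $\eta=\eta_b$ for a drift $b$, then $(u,\rho)$ is the unique weak solution of \eqref{HS}.
\item Let $b_k$ be any drifts with $\eta_{b_k}\to\eta$, and let $(u_k,\rho_k)$ be the corresponding weak solutions. Then
\[
u_k\to u\ \text{ strongly in }L^2(0,T;H^1_{\rm loc}(D)),\qquad\rho_k\to\rho\ \text{ weakly-$*$ in }L^\infty.
\]
The same holds for any sequence of Lipschitz mixtures $\eta_k\to\eta$.
\end{enumerate}
\end{theorem}

No uniform bound on $b_k$ or $\nabla b_k$ is assumed, nor any regularity of the free boundaries. For example, cellular flows whose cells shrink to points have no effect in the limit, however fast their amplitude grows. If instead the streamlines converge to Brownian motion, then the limit is a Hele-Shaw problem with an eddy diffusion term (Corollary \ref{C.diff}).

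For homogenization, let $\Upsilon_{(y,\theta)}$, $(y,\theta)\in\R^{d}\times\R$, be a jointly measurable, measure preserving, ergodic group action on a probability space $(\Sigma,\mathbf P)$. A \emph{stationary ergodic drift} is a field $b(y,\theta,\omega)=\mathbf b(\Upsilon_{(y,\theta)}\omega)$, with $\mathbf b$ bounded and measurable, which is a drift for each $\omega$. This covers periodic and almost periodic fields, steady or not.

\begin{theorem}{\rm[Homogenization]}\label{T.hom}
Let $b$ be a stationary ergodic drift. Then $v(\omega):=\lim_{\theta\to\infty}X(\theta;0,\omega)/\theta$ exists almost surely. Let $\lambda$ be its law, and let $\eta^\lambda$ be the image of $dx\otimes\lambda(dv)$ under $(x,v)\mapsto(x+tv)_{t\in[0,T]}$. For almost every $\omega$, the solutions of \eqref{HS} with drifts $b(x/\eps,t/\eps,\omega)$ converge as $\eps\to0$, in the sense of Theorem \ref{T.main}, to the solution for $(\eta^\lambda,\Omega_0)$.

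If $\lambda$ is a point mass, the limit solves \eqref{HS} with the constant drift $\mathbf E\mathbf b$. Otherwise, if $\Omega_0$ is a large ball, the limit density satisfies $0<\rho<1$ on a set of positive measure.
\end{theorem}

Where the limit free boundary is smooth, with outer normal $\mathbf n$ and normal velocity $V$, equation \eqref{lag} formally reads
\begin{equation}\label{law}
|\nabla u(x,t)|=\int(V-v\cdot\mathbf n)_+\,\chi(x,t,v)\,\lambda(dv).
\end{equation}
Here $\chi(x,t,v)=1$ if the particle that reaches $x$ at time $t$ with velocity $v$ started outside $\Omega_0$ and has not been in $\{u>0\}$ before, and $\chi=0$ otherwise. So the effective law is nonlinear in $V$ and depends on the past of the solution. The drift enters only through $\lambda$.

We treat neither compressible drifts nor the interior source term allowed in \cite{KZ,Z}. A source would make the fingers swell onto neighboring streamlines, and we do not expect the law of one streamline to determine the limit in that case.

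\subsection{The advection Muskat problem}
For shear flows we can follow the free boundary itself. Let $n=d-1\geq1$ and $\bbT^n=\R^n/\mathbb Z^n$, and let $b=(0,\Theta(x))$ on $\bbT^n\times\R$. Suppose that the fluid occupies $\{y<F(x,t)\}$ and that $u\sim-c_*y$ as $y\to-\infty$. Then
\begin{equation}\label{muskat}
\partial_tF=-c_*\mathcal G(F)+c_*-\Theta(x)\quad\text{in }\bbT^n\times(0,\infty),\qquad F(\cdot,0)=F_0,
\end{equation}
where $\mathcal G(F)$ is the Dirichlet-to-Neumann operator of $\{y<F\}$ applied to $F$.

According to \cite[Theorem 1.2]{Z}, $F$ becomes uniformly $C^1$ provided that $n=1$, $\Lip F_0<1/\sqrt3$, $\sup\mathcal G(F_0)<1$, $c_*$ is large and $\Lip\Theta$ is small. It is noted there that these conditions are not optimal. We replace them by one condition which is necessary and sufficient. Define $c_{\rm cr}$ and $V$ by
\begin{equation}\label{speed}
c_{\rm cr}:=\int_{\bbT^n}\Theta\,dx-\min\Theta,\qquad\int_{\bbT^n}(V+\Theta)_+\,dx=c_*.
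\end{equation}
The second formula is \eqref{law} for a planar front.

\begin{theorem}{\rm[Sharp threshold]}\label{T.mus}
Let $n\geq1$, $c_*>0$, and let $F_0,\Theta:\bbT^n\to\R$ be Lipschitz. Then \eqref{muskat} has a unique solution in the sense of Definition \ref{D.mus}. It is a viscosity solution, and the following hold.
\begin{enumerate}[\rm(i)]
\item $F(x,t)/t\to\max\{V,-\Theta(x)\}$ uniformly as $t\to\infty$.
\item If $c_*>c_{\rm cr}$, then $\sup_{t\geq0}\Lip F(\cdot,t)<\infty$. Moreover, there are a traveling front solution $\Phi(x)+Vt$ and constants $\alpha,\theta,C,T_0>0$ such that for $t\geq T_0$,
\[
\|\nabla F(\cdot,t)\|_{C^\alpha}\leq C,\qquad\|F(\cdot,t)-Vt-\Phi\|_{C^1}\leq Ce^{-\theta t}.
\]
\item If $c_*\leq c_{\rm cr}$, then there is no $T_0$ such that the functions $F(\cdot,t)$, $t\geq T_0$, have equicontinuous gradients. If $c_*<c_{\rm cr}$, then the oscillation of $F(\cdot,t)$ grows linearly in $t$.
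\end{enumerate}
\end{theorem}

\subsection{Literature review}
Without drift, the regularity of flat or Lipschitz free boundaries was studied in \cite{CJK,CG}. In that case the time integral of $u$ solves an obstacle problem, which gives much more information; see \cite{AK,CKM}. For the one-phase Muskat problem with Lipschitz data we refer to \cite{DGN,AK}, and for viscosity solutions of graph equations with drift to \cite{Z,STT}. Uniqueness of weak solutions with a fixed regular drift is known in closely related settings \cite{Car,Igb}, and viscosity solutions with sign-changing velocity are treated in \cite{TZ2}.

Hele-Shaw problems with an oscillating coefficient in the velocity law were homogenized by Kim \cite{K07,K08}, Kim and Mellet \cite{KM}, and Po\v z\'ar \cite{Poz}. Turanova and Zhang \cite{TZ1} added interior oscillations in one dimension. In these works the limit has a sharp interface and a local velocity law. For the G-equation, homogenization in stationary ergodic incompressible flows is due to Cardaliaguet and Souganidis \cite{CSo}. We know of no earlier result of this kind for \eqref{HS}.

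The role of asymptotic velocities in the homogenization of linear transport is classical \cite{E}. Eddy diffusion was derived from white-in-time transport noise in \cite{Gal}, and for a Stefan problem in \cite{CFG}. For the porous medium equation in a shear flow, traveling waves were constructed in \cite{MNR} under the analogue of the condition $c_*>c_{\rm cr}$.

\subsection{New ingredients}
Hitting times of space-time sets have been used for Brownian particles in the Skorokhod embedding problem \cite{Loy} and in the Stefan problem \cite{KK}. Here there is no Markov property and no closed equation for $\rho$. We pass to the limit in the joint law of a streamline and its wetting time. This gives only a \emph{relaxed} solution, in which a particle might get wet before it enters $\{u>0\}$.

The main point is to exclude this, with no regularity of the free boundary or of the paths. In a Lipschitz mixture, almost every particle that stays outside $\{u>0\}$ a little longer is surrounded by particles that do the same. So it lies at a density point of $\{u=0\}$ (Proposition \ref{P.graze}). But $\Delta u$ gives no mass to such points. The same argument, combined with a Kato-type inequality, proves the comparison principle.

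For Theorem \ref{T.mus}, we first prove exponential convergence in $L^\infty$, using no bound on the slope. The Lipschitz constant of $F$ grows at most linearly in time, so it is only logarithmically large at the scales not controlled by this convergence. This suffices to compare the solution, at each such scale, with a solution of the classical obstacle problem. We do not use the regularity theorem of \cite{Z}.

\subsection{Outline}
Section \ref{S2} collects facts about subharmonic functions and the obstacle problem. Section \ref{S3} proves the comparison principle for generalized flows. Theorems \ref{T.main} and \ref{T.hom} are proved in Section \ref{S4}, and Theorem \ref{T.mus} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We write $\|\mu\|$ for the total mass of a measure, and we fix $R_0$ with $K\subset B_{R_0-1}$. We use smooth cutoffs $\vartheta_R(x)=\vartheta(x/R)$, equal to $1$ in $B_R$. Note that $\int g\,\Delta\vartheta_R\to0$ as $R\to\infty$ if $g\in L^1$.

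\subsection{Some properties of subharmonic functions}
Subharmonic functions are always taken upper semicontinuous. A locally bounded subharmonic function $u$ belongs to $H^1_{\rm loc}$, and every point is a Lebesgue point of $u$. The measure $\Delta u$ belongs to $H^{-1}_{\rm loc}$ and acts on compactly supported $H^1$ functions by integration of their quasi-continuous representatives. We set
\[
N(u):=\{z\,:\,\{u=0\}\text{ has Lebesgue density $1$ at }z\}.
\]
Part (c) below is Grishin's lemma; see \cite{Sod,BP}.

\begin{lemma}\label{L.sub}
Let $u,u_1,u_2$ be non-negative, locally bounded and subharmonic in an open set.
\begin{enumerate}[\rm(a)]
\item If $\{u=0\}$ has positive upper density at $z$, then $u(z)=0$.
\item $\Delta u(N(u))=0$.
\item If $u_1\leq u_2$, then $\Delta u_1\leq\Delta u_2$ on $\{u_1=u_2\}$.
\item $\Delta(u_1-u_2)_+\geq\one_{N(u_2)}\Delta u_1-\one_{\{u_1>0\}}\Delta u_2$.
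\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $z$ is a Lebesgue point.

For (b), let $z\in N(u)$ and $M(r):=\sup_{B_r(z)}u$. The mean value inequality gives $M(r)\leq2^d\fint_{B_{2r}(z)}u\leq o(1)M(2r)$ as $r\to0$. Hence $M(r)=o(r^2)$, and
\[
\Delta u(B_r(z))\leq Cr^{d-2}M(2r)=o(r^d).
\]
By the Vitali covering lemma, such points form a $\Delta u$-null set.

For (c), let $g:=u_2-u_1$ and $0\leq\phi\in C_c^\infty$. Integrating by parts and dropping a non-negative term, we get
\[
\int\phi\,(1-g/\delta)_+\,d\Delta g\geq-\int_{\{0<g<\delta\}}|\nabla g||\nabla\phi|.
\]
Now let $\delta\to0$.

For (d), let $U:=\max\{u_1,u_2\}$. Then $U=u_1$ on $N(u_2)$ by (a), and $U=u_2$ on $\{u_1=0\}$. Since $\Delta U\geq0$, parts (c) and (b) give
\[
\Delta U\geq\one_{N(u_2)}\Delta u_1+\one_{\{u_1=0\}\setminus N(u_2)}\Delta u_2=\one_{N(u_2)}\Delta u_1+\one_{\{u_1=0\}}\Delta u_2.
\]
It remains to subtract $\Delta u_2$.
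\end{proof}

\begin{lemma}\label{L.flux}
Let $0\leq Q\in H^1_0(D)\cap L^1(D)$, and suppose that $\Delta Q\geq\nu$ in $D$ for a finite signed measure $\nu$. Then $\nu(D)\leq0$. If $\nu=0$, then $Q=0$.
\end{lemma}

\begin{proof}
Let $-\Delta\ell=1$ in $D\cap B_{R_0}$, with $\ell=0$ on $\partial K$ and $\ell=1$ on $\partial B_{R_0}$. For $a\in(0,1)$, the function $\zeta:=\min\{1,\ell/a\}$, extended by $1$, is positive and superharmonic in $D$. Test the inequality with $(\zeta-\delta)_+\vartheta_R$, and let $R\to\infty$ and then $\delta\to0$. This gives
\[
\int\zeta\,d\nu\leq-\int\nabla Q\cdot\nabla\zeta\leq0.
\]
Letting $a\to0$ proves the first claim. For the second, test with $Q$.
\end{proof}

\subsection{A density lemma}
The next lemma is a form of the classical fact that strict approximate maxima form a null set.

\begin{lemma}\label{L.dens}
Let $A\subset\R^d$ and $s:A\to\R$ be measurable. For almost every $x\in A$, the set $\{x'\in A:s(x')\geq s(x)\}$ has positive upper density at $x$.
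\end{lemma}

\begin{proof}
Let $E$ be a bounded measurable set of points where this fails, and put
\[
I_r:=\frac1{|B_r|}\big|\{(x,x')\in E\times E\,:\,|x-x'|<r,\ s(x')\geq s(x)\}\big|.
\]
By dominated convergence $I_r\to0$ as $r\to0$. By symmetry, $2I_r\geq\int_E|E\cap B_r(x)|/|B_r|\,dx$, which tends to $|E|$. So $|E|=0$.
\end{proof}

\subsection{The obstacle problem}
We recall three facts, which are used only in Section \ref{S5}.

\begin{lemma}{\rm(\cite{C77,C98,KN,Bla})}\label{L.obs}
Let $v\geq0$ solve $\Delta v=h\one_{\{v>0\}}$ in an open set $U\subset\R^d$, where $h$ is Lipschitz and $h\geq h_0>0$.
\begin{enumerate}[\rm(a)]
\item If $v(z)>0$ and $\overline{B_r(z)}\subset U$, then $\sup_{B_r(z)}v\geq h_0r^2/(2d)$.
\item Near a free boundary point at which $\{v=0\}$ has positive lower density, $\partial\{v>0\}$ is a $C^{1,\alpha}$ hypersurface for some $\alpha>0$.
\item For each $a>0$ there are $r_a\in(0,\frac14)$ and $C_a$, depending only on $a$ and $d$, with the following property. Suppose that $h\equiv1$, $z_0\in\partial\{v>0\}$, $B_{1/4}(z_0)\subset U$ and $|\{v=0\}\cap B_{r_a}(z_0)|\geq a|B_{r_a}|$. Then for some unit vector $e$,
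\[
|(z-z_0)\cdot e|\leq C_a|z-z_0|^2\qquad\text{for all }z\in\partial\{v>0\}\cap B_{1/4}(z_0).
\]
\end{enumerate}
\end{lemma}

Part (c) is Caffarelli's uniform regularity theorem under a thickness condition at one scale \cite{C98}, followed by the higher regularity estimates of \cite{KN}.

\section{Comparison principle for generalized flows}\label{S3}

\subsection{Relaxed solutions}
Let $\eta$ be a generalized flow. A \emph{plan} for $(\eta,\Omega_0)$ is a measure $\Pi$ on $\cP\times[0,T]$ whose first marginal is the restriction of $\eta$ to $\{\gamma_0\notin\Omega_0\}$. We denote the coordinates by $(\gamma,s)$. Thus $s$ is the time at which the particle gets wet, and $s=T$ means that it stays dry. To a plan we associate
\begin{itemize}
\item the \emph{wetting measure} $\mu$, the image of $\Pi|_{\{s<T\}}$ under $(\gamma,s)\mapsto(\gamma_s,s)$;
\item the \emph{dry density} $\sigma$, where $\sigma(x,t)\,dx$ is the image of $\Pi|_{\{s>t\}}$ under $(\gamma,s)\mapsto\gamma_t$.
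\end{itemize}
Since the time marginals of $\eta$ are Lebesgue measure, we have $0\leq\sigma\leq1$ and
\begin{equation}\label{mass}
\int(1-\sigma(x,t))\,dx=|\Omega_0|+\Pi(s\leq t)\leq|\Omega_0|+\|\mu\|\qquad\text{for }t<T.
\end{equation}
For the same reason, changing $u$ on a null set changes $\tau_u$ only on an $\eta$-null set.

\begin{definition}
A \emph{relaxed solution} is a pair $(u,\Pi)$ of a pressure and a plan such that $\Delta u=\mu$ in $D\times[0,T)$ and $u\sigma=0$ almost everywhere.
\end{definition}

By Fubini's theorem, $\iint u\sigma=\int\!\int_0^su(\gamma_t,t)\,dt\,d\Pi$. So the last condition says that $s\leq\tau_u(\gamma)$ holds $\Pi$-a.e. Solutions in the sense of Definition \ref{D.sol} are the relaxed solutions with $s=\tau_u(\gamma)$.

For a relaxed solution, $u(\cdot,t)$ is subharmonic in $D$ for a.e.\ $t$, and $\mu=\Delta u(\cdot,t)\,dt$ on $D\times[0,T)$. In particular,
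\begin{equation}\label{ac}
\mu(D\times E)=0\qquad\text{for every null set }E\subset[0,T].
\end{equation}
For $x\in D$ we use the Borel representative $u(x,t)=\limsup_{j\to\infty}\fint_{B_{1/j}(x)}u(\cdot,t)$.

\begin{lemma}{\rm[Uniform bounds]}\label{L.bound}
Let $u$ be a pressure and $\Pi$ a plan. Suppose that $\Delta u\geq\mu$ in $D\times[0,T)$, with equality in $(D\cap B_{R_0})\times[0,T)$. Then
\[
\|\mu\|+\iint|\nabla u|^2\leq C(d,R_0)\big(\eta(\cP_{R_0})+T\big).
\]
\end{lemma}

\begin{proof}
Clearly $\mu(B_{R_0}\times[0,T))\leq\eta(\cP_{R_0})$. Let $\zeta\geq0$ be smooth, equal to $0$ near $K$ and to $1$ outside $B_{R_0}$. For a.e.\ $t$ we test $\Delta u(\cdot,t)\geq 0$ with $\zeta\vartheta_R$ and with $(1-u)\vartheta_R\in H^1_0(D)$, and let $R\to\infty$. Since $u(\cdot,t)\in L^1$, we obtain
\[
\int\zeta\,d\Delta u=\int u\,\Delta\zeta\leq C,\qquad\int|\nabla u|^2=\int_D(1-u)\,d\Delta u\leq\Delta u(D).
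\]
The lemma follows by integration in $t$.
\end{proof}

\subsection{Particles at the free boundary}
The following proposition is the only place where we use the structure of a Lipschitz mixture. The pressure and the plan in it need not be related.

\begin{proposition}{\rm[No grazing]}\label{P.graze}
Let $\eta$ be a Lipschitz mixture and $\Pi$ a plan. Let $u$ be a pressure which is subharmonic in $D$ for a.e.\ $t$.
\begin{enumerate}[\rm(a)]
\item For $\eta$-a.e.\ $\gamma$, we have $\gamma_t\in D$ for all $t<\tau_u(\gamma)$.
\item There is a null set $E\subset[0,T]$ such that for $\Pi$-a.e.\ $(\gamma,s)$ with $s\notin E$ and $\gamma_s\in D$,
\begin{align}
s<\tau_u(\gamma)\quad&\Longrightarrow\quad\gamma_s\in N(u(\cdot,s)),\label{g1}\\
s\leq\tau_u(\gamma)\quad&\Longrightarrow\quad u(\gamma_s,s)=0.\label{g2}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
We disintegrate $\Pi$ with respect to $\gamma$ and append an independent uniform variable to $w$. Then $\Pi$ is the image of $dx\otimes\mathbb P$, restricted to $\{\Psi_0\notin\Omega_0\}$, under a measurable map $(x,w)\mapsto(\Psi(x,w),s(x,w))$. By Fubini's theorem it suffices to fix $w$ and to prove the claims for a.e.\ $x$. We drop $w$ from the notation and write $\tau(x):=\tau_u(\Psi(x))$.

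Let $E$ consist of $0$, $T$, the times at which $u(\cdot,t)$ is not subharmonic in $D$, and the times which are not Lebesgue points of $t\mapsto u(\cdot,t)\in L^1(\R^d)$. This null set does not depend on $w$.

\smallskip
\noindent{\bf Step 1.} We claim that for \emph{every} $t\notin E$,
\begin{equation}\label{dry}
u(\cdot,t)=0\quad\text{a.e.\ on }\Psi_t(\{\tau\geq t\}).
\end{equation}
Let $A:=\{\tau\geq t\}\cap B_R$. The bi-Lipschitz bound gives $\int_A|g\circ\Psi_r|\leq C\|g\|_{L^1}$ for all $r$ and $g$. Approximating by continuous functions, we see that $r\mapsto\int_Ag\circ\Psi_r$ is continuous for each $g\in L^1$. By the definition of $\tau$, we have $\int_Au(\Psi_r(x),r)\,dx=0$ for a.e.\ $r<t$. Hence
\[
\fint_{t-\delta}^t\int_Au(\Psi_r(x),t)\,dx\,dr\leq C\fint_{t-\delta}^t\|u(\cdot,t)-u(\cdot,r)\|_{L^1}\,dr.
\]
Letting $\delta\to0$ gives $\int_Au(\Psi_t(x),t)\,dx=0$, which is \eqref{dry}.

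\smallskip
\noindent{\bf Step 2.} Almost every $x$ is a density point of each of the sets $\{\tau>q\}$, $q\in\mathbb Q$, that contain it. Fix such an $x$, let $t<\tau(x)$, and choose a rational $q\in(t,\tau(x))$. Since $\Psi_t$ is a locally bi-Lipschitz homeomorphism, $\Psi_t(x)$ is a density point of $\Psi_t(\{\tau>q\})$.

This set does not meet the interior of $K$, because paths are continuous and $u=1$ on $K$. The interior of $K$ has positive lower density at each point of $K$. So $\Psi_t(x)\in D$, which proves (a). If $t\notin E$, then \eqref{dry} shows that $\Psi_t(x)\in N(u(\cdot,t))$. Taking $t=s(x)$ proves \eqref{g1}.

\smallskip
\noindent{\bf Step 3.} Apply Lemma \ref{L.dens} to $s$ on $A:=\{x:\Psi_0(x)\notin\Omega_0,\ s(x)\leq\tau(x)\}$. For a.e.\ $x\in A$ and $t=s(x)$, the set $\{x'\in A:s(x')\geq t\}$ has positive upper density at $x$, and it is contained in $\{\tau\geq t\}$. If $t\notin E$, then by \eqref{dry} the set $\{u(\cdot,t)=0\}$ has positive upper density at $\Psi_t(x)$. Now \eqref{g2} follows from Lemma \ref{L.sub}(a).
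\end{proof}

\begin{corollary}\label{C.relax}
Let $\eta$ be a Lipschitz mixture and let $(u,\Pi)$ be a relaxed solution. Then $s=\tau_u(\gamma)$ holds $\Pi$-a.e., so $u$ is a solution with density $1-\sigma$. Moreover,
\begin{equation}\label{compl}
\Delta(u^2)=2|\nabla u|^2\quad\text{in }D\times(0,T).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{P.graze}(a), \eqref{ac} and \eqref{g1}, for $\Pi$-a.e.\ $(\gamma,s)$ with $s<\tau_u(\gamma)$ the point $(\gamma_s,s)$ lies in $\{(z,t):z\in D\cap N(u(\cdot,t))\}$. This set is $\mu$-null by Lemma \ref{L.sub}(b). Hence $\Pi(s<\tau_u)=0$. Next, \eqref{ac} and \eqref{g2} show that $u=0$ holds $\mu$-a.e.\ in $D\times[0,T)$. So $u\Delta u=0$, which gives \eqref{compl}.
\end{proof}

\subsection{Comparison and consistency}

\begin{proposition}{\rm[Comparison principle]}\label{P.comp}
Let $\eta$ be a Lipschitz mixture, and let $u_i$ be a solution for $(\eta,\Omega_0^i)$, $i=1,2$. If $\Omega_0^1\subset\Omega_0^2$, then $u_1\leq u_2$ almost everywhere.
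\end{proposition}

\begin{proof}
Write $\tau_i:=\tau_{u_i}$, and let $\Pi_i$ and $\mu_i$ be the plan and the wetting measure of $u_i$. Consider the particles that get wet in the wrong order,
\[
\cA:=\{\gamma\,:\,\gamma_0\notin\Omega_0^2,\ \tau_1<\tau_2\}.
\]
Let $\nu_i$ be the image of $\eta|_{\cA\cap\{\tau_i<T\}}$ under $\gamma\mapsto(\gamma_{\tau_i},\tau_i)$. Then $\nu_i\leq\mu_i$, and these measures are finite by Lemma \ref{L.bound}.

Apply Proposition \ref{P.graze} to $u_2$ and $\Pi_1$. By part (a), $\nu_1$ is carried by $D\times[0,T)$. By \eqref{ac} and \eqref{g1},
\[
\nu_1\leq\one_{N(u_2(\cdot,t))}\,\mu_1.
\]
Next apply it to $u_1$ and $\Pi_2$. By \eqref{ac} and \eqref{g2}, the particles outside $\cA$ contribute nothing to $\mu_2$ on $\{u_1>0\}\cap(D\times[0,T))$. So
\[
\one_{\{u_1>0\}}\,\mu_2\leq\nu_2\quad\text{in }D\times[0,T).
\]
Lemma \ref{L.sub}(d), applied at almost every time, now gives
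\begin{equation}\label{kato}
\Delta(u_1-u_2)_+\geq\nu_1-\nu_2\quad\text{in }D\times[0,T).
\end{equation}

We apply Lemma \ref{L.flux} to $Q=\int_0^t(u_1-u_2)_+\,dr$ and obtain
\[
\eta(\cA\cap\{\tau_1<t\})=\nu_1(D\times[0,t))\leq\nu_2(D\times[0,t))\leq\eta(\cA\cap\{\tau_2<t\}).
\]
The last set is contained in the first, so $\eta(\cA\cap\{\tau_1<t\leq\tau_2\})=0$. Taking the union over rational $t$ gives $\eta(\cA)=0$. Thus $\nu_1=\nu_2=0$, and \eqref{kato} and Lemma \ref{L.flux} give $(u_1-u_2)_+=0$.
\end{proof}

\begin{lemma}{\rm[Consistency]}\label{L.cons}
Let $b$ be a drift. Then $(u,\rho)$ is a weak solution of \eqref{HS} if and only if $u$ is a solution for $(\eta_b,\Omega_0)$ with density $\rho$.
\end{lemma}

\begin{proof}
With $\sigma=1-\rho$, the equation and the initial condition in \eqref{weak} say that
\begin{equation}\label{wf}
\iint u\,\Delta\phi=\int_{\R^d\setminus\Omega_0}\phi(x,0)\,dx+\iint\sigma\,(\phi_t-b\cdot\nabla\phi)
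\end{equation}
for $\phi\in C_c^\infty(D\times[0,T))$. This follows from \eqref{lag} by integrating $\frac d{dt}\phi(\gamma_t,t)$ over $(0,\tau_u)$.

Conversely, let $(u,\rho)$ be a weak solution. We first show that $\Delta u\geq0$. Let $0\leq\phi\in C_c^\infty(D\times(0,T))$ and $\xi:=\phi\min\{u/\delta,1\}$. Since $\xi\sigma=0$ and $\sigma\geq0$, the forward difference quotients of $\sigma$ in time have non-negative integral against $\xi$, and the backward ones have non-positive integral. Both converge to $\partial_t\sigma$ locally in $L^2_tH^{-1}_x$, so $\langle\partial_t\sigma,\xi\rangle=0$. Also $\sigma\nabla\xi=0$ a.e. Therefore $\iint\nabla u\cdot\nabla\xi=0$, and so $\iint\min\{u/\delta,1\}\nabla u\cdot\nabla\phi\leq0$. Letting $\delta\to0$, we see that $\mu:=\Delta u(\cdot,t)\,dt$ is a non-negative measure on $D\times[0,T)$.

We have $\sigma\leq1-u$, and $1-u$ has zero trace on $\partial K$. So the space-time integral of $\sigma$ over the $\delta$-neighborhood of $K$ is $o(\delta)$. By a cutoff, \eqref{wf} with left side $\int\phi\,d\mu$ extends to all Lipschitz $\phi$ with compact support in $\R^d\times[0,T)$. Changing variables along the streamlines, we find that $\tilde\sigma(x,t):=\sigma(X(t;x),t)$ has initial value $\one_{\R^d\setminus\Omega_0}$, and that $-\partial_t\tilde\sigma$ is the pull-back of $\mu$. Thus, for a.e.\ $x\notin\Omega_0$, $\tilde\sigma(x,\cdot)$ is the tail function of a probability measure on $[0,T]$. These measures define a plan with dry density $\sigma$ and wetting measure $\mu$. We conclude by Corollary \ref{C.relax}.
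\end{proof}

\section{Stability and homogenization}\label{S4}

\subsection{Compactness}
We allow an error in the next statement, so that it also yields existence.

\begin{proposition}\label{P.cpt}
Let $\eta_k\to\eta$ be generalized flows, let $\Pi_k$ be plans for $(\eta_k,\Omega_0)$, and let $u_k$ be pressures. Suppose that
\begin{equation}\label{approx}
\Delta u_k\geq\mu_k\ \text{ in }D\times[0,T),\quad\text{with equality in }(D\cap B_k)\times[0,T),
\end{equation}
and that $\iint u_k\sigma_k\to0$. Then there is a relaxed solution $(u,\Pi)$ for $(\eta,\Omega_0)$ such that, along a subsequence, $u_k\to u$ weakly in $L^2(0,T;H^1(\R^d))$ and $\sigma_k\to\sigma$ weakly-$*$ in $L^\infty$.
\end{proposition}

\begin{proof}
The function $H_R(\gamma):=\min\{1,(R+1-\min_t|\gamma_t|)_+\}$ is continuous, equals $1$ on $\cP_R$ and vanishes outside $\cP_{R+1}$. The finite measures $H_R\eta_k$ converge weakly, so they are bounded and tight. By Lemma \ref{L.bound}, $\|\mu_k\|$ and $\iint|\nabla u_k|^2$ are bounded. Since $u_k\leq u_k\sigma_k+1-\sigma_k$, \eqref{mass} bounds $u_k$ in $L^1$. So a subsequence of $u_k$ converges weakly to a pressure $u$.

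The measures $H_R\Pi_k$ are also tight. By a diagonal argument we may assume that $\Pi_k\to\Pi$ against bounded continuous functions vanishing outside some $\cP_R\times[0,T]$. The limit is a plan for $(\eta,\Omega_0)$. Indeed, $\gamma_0$ has Lebesgue distribution under each $\eta_k$, so we can approximate $\one_{\Omega_0}(\gamma_0)$ in $L^1(\eta_k)$ by continuous functions, uniformly in $k$. For $\phi\in C_c^\infty(D\times[0,T))$ the function $(\gamma,s)\mapsto\phi(\gamma_s,s)$ is an admissible test function. Hence $\Delta u=\mu$ in $D\times[0,T)$.

For all but countably many $t$ we have $\Pi(s=t)=0$, and then $\sigma_k(\cdot,t)\to\sigma(\cdot,t)$ weakly-$*$. Let $0\leq\zeta\in C_c^\infty(\R^d)$. By Rellich's theorem and dominated convergence, $\zeta\sigma_k\to\zeta\sigma$ strongly in $L^2(0,T;H^{-1}(\R^d))$. Therefore $\iint\zeta u\sigma=\lim\iint\zeta u_k\sigma_k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T.main}}
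\noindent{\bf Step 1.} Existence. We use a fast reaction approximation, in the spirit of \cite{HHP}. Fix $k>R_0$. For a pressure $u$, let $\Pi[u]$ be the plan under which, given $\gamma$, the probability that $s>t$ is
\[
\one_{\{\gamma([0,t])\cap K=\emptyset\}}\exp\Big(-k\int_0^tu(\gamma_r,r)\,dr\Big),\qquad t<T.
\]
Its dry density $\sigma[u]$ vanishes on $K$ and is non-increasing in $u$. Its wetting measure equals $ku\sigma[u]\,dx\,dt$ in $D\times[0,T)$. For $0\leq\sigma\leq1$, let $U[\sigma]$ solve, at each time,
\[
\Delta U=k\sigma U\ \text{ in }D\cap B_k,\qquad U=1\ \text{ on }K,\qquad U=0\ \text{ outside }B_k.
\]
Then $U[\sigma]$ is a pressure, it is non-increasing in $\sigma$, and its $H^1$ norm is bounded independently of $\sigma$ and $t$.

The map $u\mapsto U[\sigma[u]]$ preserves order, so its iterates starting from $U[1]$ increase. By monotone convergence their limit $u_k$ is a fixed point. The pair $(u_k,\Pi[u_k])$ satisfies \eqref{approx}, because the extension by zero adds a non-negative measure on $\partial B_k$. By Lemma \ref{L.bound}, $\iint u_k\sigma_k\leq\|\mu_k\|/k\leq C/k$. Proposition \ref{P.cpt} with $\eta_k=\eta$ gives a relaxed solution, which is a solution by Corollary \ref{C.relax}. The rest of (i) is Proposition \ref{P.comp} and Lemma \ref{L.cons}.

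\smallskip
\noindent{\bf Step 2.} Weak convergence. Now let $u_k$ be the solutions for Lipschitz mixtures $\eta_k\to\eta$. By Proposition \ref{P.cpt} and Corollary \ref{C.relax}, every subsequence of $(u_k,\rho_k)$ has a further subsequence converging weakly to a solution for $(\eta,\Omega_0)$ and its density. By uniqueness, the whole sequence converges weakly to $(u,\rho)$.

\smallskip
\noindent{\bf Step 3.} Strong convergence. The functions $u_k^2$ are bounded in $L^1\cap L^2(0,T;H^1)$. Let $q$ be the weak limit of a subsequence, and put $Q:=\int_0^T(q-u^2)\,dt$. Then $0\leq Q\in H^1_0(D)\cap L^1(D)$. For $0\leq\phi\in C_c^\infty(D)$, \eqref{compl} gives
\[
\int Q\,\Delta\phi=2\lim_k\iint\phi\,(|\nabla u_k|^2-|\nabla u|^2)=2\lim_k\iint\phi\,|\nabla(u_k-u)|^2\geq0.
\]
By Lemma \ref{L.flux}, $Q=0$. Hence $q=u^2$, so $u_k\to u$ locally in $L^2$. The last display then gives the convergence of the gradients. \qed

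\subsection{Proof of Theorem \ref{T.hom}}
Let $L:=\sup|\mathbf b|$ and $Y(\theta,\omega):=X(\theta;0,\omega)$.

\smallskip
\noindent{\bf Step 1.} Asymptotic velocities. The environment seen from the particle is the flow $S_\theta\omega:=\Upsilon_{(Y(\theta,\omega),\theta)}\omega$. It satisfies $S_\theta\Upsilon_{(y,0)}\omega=\Upsilon_{(X(\theta;y,\omega),\theta)}\omega$. The map $X(\theta;\cdot,\omega)$ preserves volume and moves points by at most $L|\theta|$. So for bounded measurable $g$ and fixed $\theta$,
\begin{equation}\label{avg}
\fint_{B_R}g(S_\theta\Upsilon_{(y,0)}\omega)\,dy=\fint_{B_R}g(\Upsilon_{(y,\theta)}\omega)\,dy+O(1/R).
\end{equation}
Taking expectations, we recover the classical fact \cite{PS} that $S_\theta$ preserves $\mathbf P$. Since $Y(\theta,\omega)=-\int_0^\theta\mathbf b(S_r\omega)\,dr$, Birkhoff's theorem shows that $v$ exists a.s.\ and that $\mathbf Ev=-\mathbf E\mathbf b$. We set $v=0$ where the limit does not exist, so that $v\circ S_\theta=v$.

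Let $\bar g$ be the conditional expectation of $g$ given the events invariant under the spatial shifts. By the multiparameter ergodic theorem, almost surely,
\begin{equation}\label{erg}
g(\Upsilon_{(x/\eps,0)}\omega)\to\bar g(\omega)\quad\text{weakly-$*$ in }L^\infty(\R^d)\text{ as }\eps\to0.
\end{equation}
If $g=\varphi(v)$, then \eqref{avg} gives $\bar g=\bar g\circ\Upsilon_{(0,\theta)}$ a.s. By ergodicity, $\bar g=\int\varphi\,d\lambda$. Write $v^\eps(x):=v(\Upsilon_{(x/\eps,0)}\omega)$. Using a countable dense set of continuous $\varphi$, we conclude that almost surely the image of $dx$ under $x\mapsto(x,v^\eps(x))$ converges locally weakly to $dx\otimes\lambda$.

\smallskip
\noindent{\bf Step 2.} Convergence. The streamlines of $b^\eps:=b(x/\eps,t/\eps,\omega)$ are $X^\eps(t;x)=x+\eps Y(t/\eps,\Upsilon_{(x/\eps,0)}\omega)$. With $g_M:=\sup_{\theta\geq M}|Y(\theta,\cdot)/\theta-v|$, we have
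\[
\max_{t\leq T}|X^\eps(t;x)-x-tv^\eps(x)|\leq2LM\eps+Tg_M(\Upsilon_{(x/\eps,0)}\omega).
\]
As $M\to\infty$, $g_M$ decreases to $0$ a.s., and so does $\bar g_M$. By \eqref{erg}, the left side tends to $0$ in $L^1_{\rm loc}(\R^d)$ almost surely. Only streamlines starting in $B_{R+LT}$ can meet $B_R$. Together with Step 1, this shows that $\eta_{b^\eps}\to\eta^\lambda$ almost surely. Since $\eta^\lambda$ is a mixture of translations, Theorem \ref{T.main} applies.

\smallskip
\noindent{\bf Step 3.} The dichotomy. If $\lambda$ is a point mass, then $\eta^\lambda$ is the flow of the constant drift $\mathbf E\mathbf b$. Otherwise take $\Omega_0=B_R$ and $t\in[T/2,T)$. The particles starting in $\Omega_0$ have density $\rho^0:=\int\one_{B_R+tv}\,\lambda(dv)\leq\rho$. By \eqref{mass} and Lemma \ref{L.bound}, $\int(\rho-\rho^0)\,dx\leq C$ with $C$ independent of $R$. If $\rho(\cdot,t)$ takes only the values $0$ and $1$, then
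\[
C\geq\int\rho^0(1-\rho^0)\,dx=\iint|(B_R+tv)\setminus(B_R+tv')|\,\lambda(dv)\lambda(dv').
\]
As $d\geq2$, the right side tends to infinity with $R$, uniformly in $t$. So for large $R$ this happens for no $t\in[T/2,T)$. \qed

\subsection{A diffusive limit}
We give an example in which the drifts are not uniformly bounded. Let $\xi_0,\xi_1,\dots$ be independent copies of a stationary random function $\xi:\R\to[-1,1]$ which is Lipschitz and has mean zero. Assume that $\mathbf E\,\xi(0)^2=4\kappa>0$ and $\mathbf E\,\xi(0)\xi(a)=0$ for $|a|\geq1$. For $y\in\R^2$ and $\theta\in[j,j+1)$, let $b(y,\theta):=\xi_j(y_2)e_1$ if $j$ is even, and $b(y,\theta):=\xi_j(y_1)e_2$ if $j$ is odd.

\begin{corollary}{\rm[Eddy diffusion]}\label{C.diff}
Let $\eta$ be the mixture of the translations $x+W_t$, where $W$ is the Brownian motion with generator $\kappa\Delta$. The solution for $(\eta,\Omega_0)$ satisfies
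\begin{equation}\label{active}
\partial_t\rho=\kappa\Delta\rho+\Delta u\ \text{ in }D\times(0,T),\qquad u(1-\rho)=0.
\end{equation}
If $d=2$ and $b$ is as above, the solutions of \eqref{HS} with drifts $b^\eps=\eps^{-1}b(x/\eps,t/\eps^2)$ converge to it in probability.
\end{corollary}

Equation \eqref{active} is the Hele-Shaw model with active motion of \cite{PQTV}, without growth.

\begin{proof}
Since $\tau_u$ is a stopping time, \eqref{active} follows from \eqref{lag} and Dynkin's formula.

Each streamline of $b^\eps$ is a random walk with independent increments, and converges in law to $x+W$. We claim that streamlines from two points $x\neq x'$ become independent. At the times $\eps^2j$ the pair is a martingale with increments $O(\eps)$. So any limit $(B,B')$ in law is a continuous martingale with Lipschitz brackets, and $\langle B_i,B'_j\rangle=0$ for $i\neq j$. With $Z:=B-B'$, the assumption on the covariance shows that $d\langle B_1,B_1'\rangle$ is carried by $\{Z_2=0\}$ and $d\langle B_2,B_2'\rangle$ by $\{Z_1=0\}$.

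On $\{Z_2\neq0\}$ we have $d\langle Z_1\rangle=4\kappa\,dt$. By the occupation formula, the set of times with $Z_1=0\neq Z_2$ is null, and the same holds with the indices exchanged. Thus $B$ and $B'$ are independent Brownian motions until $Z$ vanishes. Planar Brownian motion does not hit points, so the claim follows.

Let $H$ be as in Definition \ref{D.flow}. By the claim, the variance of $\int_{B_R}H(X^\eps(\cdot;x))\,dx$ tends to $0$, and its mean converges. By Hoeffding's maximal inequality, the expected contribution of $|x|>R$ is small for large $R$, uniformly in $\eps\leq 1$. So $\int H\,d\eta_{b^\eps}\to\int H\,d\eta$ in probability. Countably many $H$ determine the convergence. Hence every sequence $\eps\to0$ has a subsequence along which $\eta_{b^\eps}\to\eta$ almost surely, and Theorem \ref{T.main} applies.
\end{proof}

\section{Vertical Hele-Shaw flow in a periodic shear}\label{S5}

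\subsection{The flux through a graph}
Let $F:\bbT^n\to\R$ be Lipschitz, or a step function on a grid of cubes. Let $u_F$ be the continuous function on $\bbT^n\times\R$ which vanishes on the closure of $\{y>F\}$, is harmonic elsewhere, and has $u_F+c_*y$ bounded as $y\to-\infty$. By the maximum principle, $F\mapsto u_F$ preserves order, and it commutes with translations. If $F_k\to F$ uniformly, then $u_{F_k}$ lies between two small vertical translates of $u_F$, so $u_{F_k}\to u_F$ uniformly.

Below the graph, the horizontal average of $u_F$ is affine in $y$ with slope $-c_*$. The measure $\Delta u_F$ has mass $c_*$, and it is $c_*$ times the harmonic measure with pole at $y=-\infty$. For Lipschitz $F$, harmonic measure is absolutely continuous with respect to surface measure \cite{Dah}. So the projection of $\Delta u_F$ to $\bbT^n$ has a density $m[F]\geq0$, with $\int m[F]\,dx=c_*$. This density is $c_*(1-\mathcal G(F))$, and \eqref{muskat} becomes
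\begin{equation}\label{meq}
\partial_tF=m[F]-\Theta.
\end{equation}

\begin{definition}\label{D.mus}
Let $F(x,t)$ be continuous, Lipschitz in $x$ locally uniformly in $t$, and such that $\partial_tF$ is integrable on bounded time intervals. We call $F$ a \emph{solution} if \eqref{meq} holds a.e. \emph{Subsolutions} and \emph{supersolutions} are defined with $\leq$ and $\geq$.
\end{definition}

\begin{lemma}{\rm[Flux comparison]}\label{L.acc}
Let $F,G$ be Lipschitz, $y_0<\min\{\min F,\min G\}$, and $a>0$. If $a=1$, or if $au_F\leq u_G$ on $\{y=y_0\}$, then
\[
\int_{\{F>G\}}(a\,m[F]-m[G])\,dx\leq0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L.sub}(d),
\[
\Delta(au_F-u_G)_+\geq a\one_{\{y>G\}}\Delta u_F-\one_{\{y<F\}}\Delta u_G.
\]
The total mass of the right side is the integral in the statement. The function $Q(y):=\int(au_F-u_G)_+\,dx$ vanishes for large $y$, so this integral is at most $-Q'(y_0+)$. If $a=1$, then $Q$ is convex and bounded below the graphs, so $Q'(y_0+)\geq0$. In the other case this holds because $Q\geq0=Q(y_0)$.
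\end{proof}

For a subsolution $F$ and a supersolution $G$, the lemma gives
\begin{equation}\label{contr}
\frac d{dt}\int(F-G)_+\,dx=\int_{\{F>G\}}(\partial_tF-\partial_tG)\,dx\leq0.
\end{equation}
This is the comparison principle. Comparing a solution with its horizontal translates, we get
\begin{equation}\label{lip}
\Lip F(\cdot,t)\leq\Lip F_0+t\Lip\Theta.
\end{equation}

\begin{lemma}{\rm[Well-posedness]}\label{L.wp}
There is a unique solution with initial data $F_0$. It is a viscosity solution in the sense of \cite[Definition 5.1]{Z}.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{contr}. For existence, divide $\bbT^n$ into closed cubes $I_i$ of side $1/N$ and centers $x_i$. For a step function $F=(F_i)$, let $C_i:=I_i\times[F_i,\infty)$ and $m_i[F]:=N^n\Delta u_F(C_i)$. The points of $\partial\bigcup_iC_i$ that lie in two columns form a polar set, so $\sum_im_i=N^nc_*$. Each $m_i$ is upper semicontinuous in $F$, because $\Delta u_F$ is weakly continuous and the columns are closed. As the sum is constant, each $m_i$ is continuous.

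Let $H:=\max\{F,G\}$. Lemma \ref{L.sub}(c) gives $m_i[F]\leq m_i[H]$ if $F_i>G_i$, and $m_i[G]\leq m_i[H]$ otherwise. Summing over $i$, we get $\sum_{F_i>G_i}(m_i[F]-m_i[G])\leq0$.

By Peano's theorem, the system $\dot F_i=m_i[F]-\Theta(x_i)$, $F_i(0)=F_0(x_i)$, has a global solution. By the last inequality it satisfies the discrete versions of \eqref{contr} and \eqref{lip}. Its time derivative is bounded in $L^1(\bbT^n)$. So a subsequence converges locally uniformly as $N\to\infty$. The limit solves \eqref{meq} by the weak continuity of $F\mapsto\Delta u_F$.

Finally, suppose that a test function $\psi$, with $\partial_t\psi$ continuous and $\psi$ continuous in time with values in $C^{1,1}$, touches $F$ from above on $\bbT^n\times[t_0-r,t_0]$ at $(x_0,t_0)$. Suppose also that $\partial_t\psi>m[\psi]-\Theta$ there. By Schauder estimates, $m$ is continuous from $C^{1,1}$ to $C^0$. So after a small perturbation we may assume that $(x_0,t_0)$ is the only contact point. For small $\delta>0$, the set $\{F>\psi-\delta\}$ then avoids the time $t_0-r$, and $\partial_t\psi>m[\psi]-\Theta$ on it. Now \eqref{contr} gives $F\leq\psi-\delta$ at time $t_0$, a contradiction. Contact from below is treated in the same way.
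\end{proof}

\subsection{Traveling fronts and the speed of propagation}
We construct graphs with prescribed flux by Baiocchi's transformation in the vertical variable \cite{Bai}.

\begin{lemma}{\rm[Prescribed flux]}\label{L.wave}
Let $h>0$ be Lipschitz on $\bbT^n$, with $\int h\,dx=c_*$. Then there are $\alpha>0$ and $\Phi\in C^{1,\alpha}(\bbT^n)$ such that $m[\Phi]=h$.
\end{lemma}

\begin{proof}
Let $\Delta\zeta=h-c_*$ on $\bbT^n$ with $\min\zeta=0$. Put $M:=\max\zeta$ and $P:=c_*y^2/2+\zeta(x)$, so that $P\geq0$ and $\Delta P=h$. Let $w_R\geq0$ solve $\Delta w_R=h\one_{\{w_R>0\}}$ in $\bbT^n\times(-R,R)$, with $w_R=P$ at $y=-R$ and $w_R=0$ at $y=R$. By comparison,
\begin{equation}\label{wP}
w_R\leq P,\qquad w_R\geq P-M\ \text{ for }y\leq0.
\end{equation}
The function $\partial_yw_R$ is harmonic in $\{w_R>0\}$ and vanishes on the free boundary. It is non-positive at $y=R$, and also at $y=-R$ by \eqref{wP}. Hence $\partial_yw_R\leq0$.

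Along a sequence $R\to\infty$ we obtain a solution $w$ on $\bbT^n\times\R$ which satisfies \eqref{wP} and $U:=-\partial_yw\geq0$. Since $w\leq M$ for $y\geq0$, Lemma \ref{L.obs}(a) shows that $w=0$ for large $y$. So $\{w>0\}=\{y<\Phi(x)\}$ for a bounded function $\Phi$. For very negative $y$, the function $w-P$ is bounded and harmonic, so $U+c_*y$ is bounded.

Fix $y_0<\inf\Phi$ with $U\geq1$ on $\{y=y_0\}$. For a horizontal unit vector $e$, the function
\[
JU+\partial_ew-\frac{\Lip h}{\min h}\,w
\]
is superharmonic in $\{w>0\}$ and vanishes on the free boundary. If $J$ is large, it is non-negative on $\{y=y_0\}$, and hence in $\{y>y_0\}$. So $\partial_ew-J\partial_yw\geq0$ there, and $\Phi$ is $J$-Lipschitz. By Lemma \ref{L.obs}(b), $\Phi\in C^{1,\alpha}$. Finally, $U=u_\Phi$, and the projection of $\Delta U=-h\,\partial_y\one_{\{y<\Phi\}}$ is $h\,dx$.
\end{proof}

By \eqref{speed}, we have
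\begin{equation}\label{equiv}
c_*>c_{\rm cr}\iff V+\min\Theta>0,\qquad c_*<c_{\rm cr}\iff V+\min\Theta<0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T.mus}(i) and (iii)]
For $\delta>0$, choose $\delta'>0$ such that $h:=(V-\delta+\Theta)_++\delta'$ has integral $c_*$. With $\Phi$ from Lemma \ref{L.wave}, the function $\Phi+(V-\delta)t$ is a subsolution. Hence $F\geq(V-\delta)t-C_\delta$. Also $F\geq F_0-t\Theta$, because $m\geq0$. On the other hand,
\[
\frac d{dt}\int F\,dx=c_*-\int\Theta\,dx=\int\max\{V,-\Theta\}\,dx.
\]
By \eqref{lip}, the functions $F(\cdot,t)/t$, $t\geq1$, are precompact in $C^0$. Each limit as $t\to\infty$ is at least $\max\{V,-\Theta\}$ and has the same integral. This proves (i). If $c_*<c_{\rm cr}$, then $-\max\Theta<V<-\min\Theta$. So the limit is not constant, and the oscillation grows linearly.

Suppose now that the gradients $\nabla F(\cdot,t)$, $t\geq T_0$, are equicontinuous. They have mean zero, so they are uniformly bounded. Comparison with homogeneous harmonic functions in cones close to a half-space gives $u_F(x,F(x,t)-r)\geq cr^{3/2}$ for small $r$, uniformly in $x$ and $t$. In a Lipschitz domain, the mass of $\Delta u_F$ in a boundary ball of radius $r$ is comparable to $r^{d-2}$ times this value \cite{Dah}. Hence
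\[
\int_{B_r(x)}m[F(\cdot,t)]\geq cr^{n+1/2}.
\]
By (i) and \eqref{meq}, the time averages of $m[F]$ converge to $(V+\Theta)_+$. So $\int_{B_r(x)}(V+\Theta)_+\geq cr^{n+1/2}$. If $c_*\leq c_{\rm cr}$ and $x$ is a minimum point of $\Theta$, the left side is $O(r^{n+1})$ by \eqref{equiv}. This is a contradiction.
\end{proof}

\subsection{Exponential convergence}
From now on $c_*>c_{\rm cr}$. We replace $F$ by $F-Vt$ and $\Theta$ by $\Theta+V$, which preserves \eqref{meq}. Then $\Theta>0$ and $\int\Theta\,dx=c_*$. Lemma \ref{L.wave} gives a stationary solution $\Phi$, which we normalize by $\int\Phi\,dx=\int F_0\,dx$.

\begin{lemma}\label{L.exp}
There are $C,\theta>0$ such that $\|F(\cdot,t)-\Phi\|_\infty\leq Ce^{-\theta t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $M_+(t)$ and $M_-(t)$ be the maximum and the minimum of $F(\cdot,t)-\Phi$. They are continuous, $M_+$ is non-increasing and $M_-$ is non-decreasing. Also $M_-\leq0\leq M_+$, since $\int F\,dx$ is conserved. Let $y_0:=\min\Phi+M_-(0)-2$.

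Fix a time $t_1$, and consider the functions $u_{\Phi+M_+}-u_F$ and $u_F-u_{\Phi+M_-}$ at this time. They are non-negative and harmonic in $\{y<y_0+1\}$. Denote their horizontal averages there by $c_*\kappa_+$ and $c_*\kappa_-$, so that $\kappa_++\kappa_-=M_+-M_-$. All three pressures are bounded on $\{y=y_0\}$ independently of $t_1$. By Harnack's inequality there is $\theta_1>0$, independent of $t_1$, such that $\theta_1\kappa_\pm\leq1$ and
\[
u_{\Phi+M_+}\geq(1+2\theta_1\kappa_+)u_F,\qquad u_F\geq(1+2\theta_1\kappa_-)u_{\Phi+M_-}\qquad\text{on }\{y=y_0\}.
\]

Let $\theta:=\frac12\theta_1\min\Theta$. Suppose that $\kappa_+>0$, and put $a:=1+\theta_1\kappa_+$ and $G:=\Phi+M_+(t_1)-\theta\kappa_+(t-t_1)$. By continuity, $au_F\leq u_G$ on $\{y=y_0\}$ for $t>t_1$ close to $t_1$. Since $m[G]=\Theta$, Lemma \ref{L.acc} gives
\[
\frac d{dt}\int(F-G)_+\,dx=\int_{\{F>G\}}(m[F]-\Theta+\theta\kappa_+)\,dx\leq\int_{\{F>G\}}\Big(\frac\Theta a-\Theta+\theta\kappa_+\Big)dx\leq0.
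\]
So $F\leq G$ for these times, and the upper right derivative of $M_+$ at $t_1$ is at most $-\theta\kappa_+$. This also holds if $\kappa_+=0$. In the same way, the lower right derivative of $M_-$ is at least $\theta\kappa_-$. Thus the upper right derivative of $M_+-M_-$ is at most $-\theta(M_+-M_-)$ at every time, which proves the lemma.
\end{proof}

\subsection{Regularity of the free boundary}
Fix $\alpha\in(0,\frac16]$ with $\Phi\in C^{1,\alpha}$, and let $\Lambda:=[\nabla\Phi]_{C^\alpha}+1$. For a periodic function $f$, put
\[
\beta(f,r):=\sup_{x_0}\ \inf_{\ell\text{ affine}}\ r^{-1}\|f-\ell\|_{L^\infty(B_r(x_0))}.
\]
We say that $f$ is \emph{$r$-flat} if $\beta(f,r')\leq\Lambda(r')^\alpha$ for all $r'\in[r,1]$. This is the case if $\|f-\Phi\|_\infty\leq r^2$.

Let $f_s$ be the mollification of $f$ at scale $s$ by an even kernel. If $f$ is $r$-flat, then $|D^2f_s|+|\partial_s\nabla f_s|\leq Cs^{\alpha-1}$ for $s\in[r,1]$. Since $\nabla f_r$ has mean zero, Campanato's argument gives
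\begin{equation}\label{camp}
\|f-f_r\|_\infty\leq C_0r^{1+\alpha},\qquad\|\nabla f_r\|_{C^\alpha}\leq C_0,
\end{equation}
where $C_0$ depends only on $n,\alpha,\Lambda$.

\begin{lemma}{\rm[Strict advance]}\label{L.adv}
There are $c_1,\tau_1>0$ such that, if $0<\tau\leq\min\{\tau_1,t\}$ and $F(\cdot,t-\tau)$ is $r$-flat, then
\[
F(\cdot,t)\geq F(\cdot,t-\tau)+\tau(c_1-\Theta)-2C_0r^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
By Hopf's lemma in $C^{1,\alpha}$ domains, there is $c_1>0$ such that $m[g]\geq3c_1$ whenever $\|\nabla g\|_{C^\alpha}\leq C_0+1$. Choose a smooth $\widetilde\Theta$ with $|\widetilde\Theta-\Theta|\leq c_1$, and $\tau_1$ with $\tau_1\|\nabla\widetilde\Theta\|_{C^\alpha}\leq1$. Let $f:=F(\cdot,t-\tau)$. By \eqref{camp}, the function
\[
f_r-C_0r^{1+\alpha}+(t'-t+\tau)(2c_1-\widetilde\Theta)
\]
is a subsolution for $t'\in[t-\tau,t]$, and it starts below $F$. We conclude by comparison.
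\end{proof}

\begin{proposition}{\rm[Improvement of flatness]}\label{P.flat}
Let $A:=(C_0+2)/c_1$. There is $r_0>0$ such that the following holds for $r\leq r_0$ and $t\geq Ar$. Suppose that $F(\cdot,t)$ and $F(\cdot,t-Ar)$ are $r$-flat, and that $\Lip F(\cdot,t')\leq J:=|\log r|^2$ for all $t'\leq t$. Then
\[
\beta(F(\cdot,t),r^{5/4})\leq(r^{5/4})^{1/6}.
\]
\end{proposition}

\begin{proof}
Constants $C$ do not depend on $r$ and $t$, and $r_0$ is taken small. Let $\tau:=Ar$, and fix a point $x_0$, which we take to be $0$. We add an affine function of time to $F$, and subtract its slope from $\Theta$, so that $F(0,t)=0$ and $\Theta(0)=0$. This affects neither \eqref{meq} nor the inequality in Lemma \ref{L.adv}. Put $f(x):=F(rx,t)/r$. By \eqref{camp},
\begin{equation}\label{cone}
|f(x)|\leq C_0|x|+2C_0r^\alpha.
\end{equation}
Lemma \ref{L.adv} and the choice of $A$ then give
\begin{equation}\label{start}
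F(x,t-\tau)\leq-r\qquad\text{for }|x|\leq r.
\end{equation}

\smallskip
\noindent{\bf Step 1.} An approximate obstacle problem. Let $u(\cdot,t'):=u_{F(\cdot,t')}$ and $\chi:=\one_{\{y<F\}}$. Equation \eqref{meq} says that $\partial_t\chi-\Theta\,\partial_y\chi=\Delta u$. For $z=(x,y)$, define
\[
w(z):=r^{-2}\int_{t-\tau}^tu(rz,t')\,dt'.
\]
By \eqref{start}, in the unit ball $B_1\subset\R^d$ we have
\[
\Delta w=\one_{\{y<f\}}+\partial_yE_1,\qquad E_1(z):=-\frac{\Theta(rx)}r\int_{t-\tau}^t\chi(rz,t')\,dt',\qquad|E_1|\leq\delta:=\tau\Lip\Theta.
\]
Since $F(x,t')+t'\Theta(x)$ is non-decreasing in $t'$, for $|x|\leq1$ we have
\[
\{y<f\}\subset\{w>0\}\subset\{y<f+\delta\}.
\]
So $\one_{\{w>0\}}-\one_{\{y<f\}}=\partial_yE_2$ with $0\leq E_2\leq\delta$. Let $\zeta\in H^1_0(B_1)$ solve $\Delta\zeta=\partial_y(E_1-E_2)$. Then $\|\zeta\|_\infty\leq Cr$ and
\[
\Delta(w-\zeta)=\one_{\{w>0\}}\quad\text{in }B_1.
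\]

Let $v\geq0$ solve $\Delta v=\one_{\{v>0\}}$ in $B_1$ with $v=w$ on $\partial B_1$. Where $w-\zeta-v>\|\zeta\|_\infty$ we have $w>0$, so this difference is subharmonic. Where it is less than $-\|\zeta\|_\infty$ we have $v>0$, so it is superharmonic. By the maximum principle both sets are empty, and
\begin{equation}\label{close}
|w-v|\leq Cr\quad\text{in }B_1.
\end{equation}

\smallskip
\noindent{\bf Step 2.} The free boundaries are close. Let $s:=C_1\sqrt r$ with $C_1$ large. We claim that in $B_{1/2}$,
\begin{equation}\label{trap}
v=0\ \text{ where }y\geq f(x)+5Js,\qquad v>0\ \text{ where }y\leq f(x)-5Js.
\end{equation}
In the first case $B_s(z)\subset\{y>f+\delta\}$. So $v\leq Cr$ in this ball by \eqref{close}, and Lemma \ref{L.obs}(a) gives $v(z)=0$.

In the second case, the ball $B:=B_s(z+2Jse_d)$ lies in $\{y<f\}$. There $\Delta(w-\zeta)=1$ and $w\geq0$, so $\sup_Bw\geq s^2/(2d)-Cr$. Every $(x',y')\in B$ satisfies $y'-y\geq J|x'-x|$. Each $u(\cdot,t')$ is non-increasing in such directions, because $\Lip F(\cdot,t')\leq J$ and $F\mapsto u_F$ preserves order. Hence $w(z)\geq\sup_Bw$, and \eqref{close} gives $v(z)>0$.

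\smallskip
\noindent{\bf Step 3.} Conclusion. Let $|x|\leq r^{1/4}$, so that $|f(x)|\leq Jr^{1/4}$. By \eqref{trap}, there is a point $z_x=(x,y_x)\in\partial\{v>0\}$ with $|y_x-f(x)|\leq5Js$. By \eqref{cone} and \eqref{trap},
\[
\{v=0\}\supset B_{1/2}\cap\{y\geq C_0|x|+2C_0r^\alpha+5Js\}.
\]
So, for small $r_0$, Lemma \ref{L.obs}(c) applies at $z_0$ with $a$ depending only on $C_0$ and $d$. It gives a unit vector $(e',e'')\in\R^n\times\R$ such that
\[
|e'\cdot x+e''f(x)|\leq CJ^2r^{1/2}\qquad\text{for }|x|\leq r^{1/4}.
\]
Taking $x$ parallel to $e'$, we get $|e'|\leq J|e''|+CJ^2r^{1/4}$, and hence $|e''|\geq1/(4J)$. Thus $f$ is within $CJ^3r^{1/2}$ of a linear function on $B_{r^{1/4}}$. Since $x_0$ was arbitrary,
\[
\beta(F(\cdot,t),r^{5/4})\leq CJ^3r^{1/4}\leq r^{5/24}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.mus}(ii)]
Let $s_0>0$ be small and $s_k:=2^{-k}s_0$. By Lemma \ref{L.exp} there is $t_0$ such that $F(\cdot,t)$ is $s_0$-flat for $t\geq t_0$. Put $t_{k+1}:=t_k+As_k^{4/5}$. We show by induction that $F(\cdot,t)$ is $s_k$-flat for all $t\geq t_k$.

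Assume this for $k$. Let $t\geq t_{k+1}$ and $s\in[s_{k+1},s_k]$. We must show that $\beta(F(\cdot,t),s)\leq\Lambda s^\alpha$. This is clear if $\|F(\cdot,t)-\Phi\|_\infty\leq s^2$. Otherwise, Lemma \ref{L.exp} gives $t\leq C|\log s|$. Put $r:=s^{4/5}$. If $s_0$ is small enough, then $s_k\leq r\leq r_0$, and \eqref{lip} gives $\Lip F(\cdot,t')\leq|\log r|^2$ for $t'\leq t$. Since $t-Ar\geq t_k$, both $F(\cdot,t)$ and $F(\cdot,t-Ar)$ are $r$-flat. Proposition \ref{P.flat} gives $\beta(F(\cdot,t),s)\leq s^{1/6}\leq\Lambda s^\alpha$, which completes the induction.

The limit $T_0:=\lim t_k$ is finite. For $t\geq T_0$, the function $F(\cdot,t)$ is $r$-flat for every $r>0$, so $\|\nabla F(\cdot,t)\|_{C^\alpha}\leq C_0$ by \eqref{camp}. Together with \eqref{lip} on $[0,T_0]$, this gives the uniform Lipschitz bound. Exponential convergence in $C^1$, with a smaller $\theta$, follows from Lemma \ref{L.exp} by interpolation.
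\end{proof}

\end{document}
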